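\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Nd}{{N_\bullet}}
\newcommand{\XN}{X_{N_\bullet}}
\newcommand{\la}{\lambda}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[2]{\langle #1\,|\,#2\rangle}
\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Wreath Macdonald operators from Cherednik operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

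\begin{abstract}
We prove that wreath Macdonald $P$-polynomials are partial antisymmetrizations of nonsymmetric Macdonald polynomials with parameters $(q^r,t/q)$. From this we derive normally ordered difference operators of every degree that they diagonalize. The results hold for every number of colors $r\ge1$, every total number of variables, and the bases attached to all elements of the affine Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

For finite sets $Z$ and $U$, write $\br{Z}{U}=\prod_{\xi\in Z,\,x\in U}(\xi-x)$. In this notation, Macdonald's operators \cite[VI.3]{Mac} act on a symmetric polynomial $f$ in $X=\{x_1,\dots,x_N\}$ by
\begin{equation}\label{Classical}
D_nf=t^{\binom n2}\sum_{\substack{Z\sqcup U=X\\|Z|=n}}\frac{\br{tZ}{U}}{\br{Z}{U}}\,f[U\cup qZ].
\end{equation}
Their joint eigenfunctions are the \textit{Macdonald polynomials} $P_\la$, and the eigenvalue of $D_n$ is the elementary symmetric function $e_n$ of the quantities $q^{\la_b}t^{N-b}$.

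Haiman's \textit{wreath} Macdonald polynomials \cite{H} involve one alphabet $X^{(i)}$ for each \textit{color} $i\in I=\Z/r\Z$. They are defined by two triangularity conditions, for an order on multipartitions that depends on an element of the affine Weyl group of type $A_{r-1}$ \cite{OS2}. Such an element amounts to an $r$-core together with a permutation $u$ of $I$, and we denote the polynomials by $P^u_\la$. Orr, Shimozono, and Wen \cite{OSW} found an analogue of \eqref{Classical} when $r\ge3$, $u=\id$, and the number of variables is divisible by $r$. Their operators are sums of ordered products of noncommuting shifts.

Here we remove all three hypotheses and carry out the ordered products. Put $\tau=t/q$. For $Z=\{\xi_1,\dots,\xi_n\}$ and $Z'=\{\eta_1,\dots,\eta_n\}$, the \textit{Izergin--Korepin polynomial} is
\begin{equation}\label{IK}
W(Z,Z')=\frac{\det\big[\prod_{c\ne b}(\tau\xi_a-\eta_c)(\xi_a-\eta_c)\big]_{a,b=1}^n}{\prod_{a<b}(\xi_a-\xi_b)(\eta_b-\eta_a)}.
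\end{equation}
Let $X^{(i)}$ have $N_i$ variables, and fix $p\in I$. A \textit{$p$-chain of size $n$} is a sequence of $n$-element sets $Z_p,Z_{p+1},\dots,Z_{p-1}$, chosen in this cyclic order, with complements $U_i$ such that
\[
Z_p\sqcup U_p=X^{(p)},\qquad Z_i\sqcup U_i=qZ_{i-1}\cup X^{(i)}\quad(i\ne p).
\]
It determines new alphabets $\tilde X^{(p)}=U_p\cup qZ_{p-1}$ and $\tilde X^{(i)}=U_i$ for $i\neq p$. For $S\subset I\setminus\{p\}$ and $f$ symmetric in each color, define
\begin{equation}\label{MainOp}
D^S_{p,n}f=(q^{r-1}t)^{\binom n2}\sum_{Z_\bullet}\ \prod_{i\in S}\frac{e_n(Z_i)}{e_n(Z_{i-1})}\ \prod_{i\in I}\frac{\br{tZ_{i-1}}{U_i}}{\br{Z_i}{U_i}}\ \prod_{i\ne p}\frac{W(qZ_{i-1},Z_i)}{\displaystyle\prod_{\xi\ne\xi'\in Z_{i-1}}(t\xi-q\xi')}\ f[\tilde X^\bullet].
\end{equation}
The sum is over $p$-chains of size $n$, and the last product in the denominator is over ordered pairs. For $r=1$ this is exactly \eqref{Classical}.

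\begin{ithm}[see Theorem~\ref{Main}]
Let $r\ge1$, let $u$ be a permutation of $I$, let $\la$ be a partition, and let $N\ge\ell(\la)$. Give row $b$ of $\la$ the color $u(b-\la_b-1)$, and let $N_i$ count the rows $b\le N$ of color $i$. Let $o(i)\in\{0,\dots,r-1\}$ be the residue of $N-1-u^{-1}(i)$, and put $S_p=\{i: o(i)<o(p)\}$. Then for all $p\in I$ and $1\le n\le N_p$,
\[
D^{S_p}_{p,n}\,P^u_\la[\XN;q,t]=e_n\Bigg[\sum_{\substack{1\le b\le N\\ b\text{ of color }p}}q^{\la_b}t^{N-b}\Bigg]P^u_\la[\XN;q,t].
\]
\end{ithm}

When $u=\id$ and $r\mid N$, we show directly that \eqref{MainOp} is the operator $D_{p,n}$ of \cite{OSW}. Their eigenfunction equation for $D_{p,n}$ therefore holds for $r=2$, where they had checked it experimentally. They also predicted that their ordered products could be simplified. Formula \eqref{MainOp} does this: every coefficient stands to the left, and no substitution occurs twice. The permutation $u$ enters only through a monomial.

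\subsection{Nonsymmetric Macdonald polynomials}
The theorem follows from a formula for the polynomials themselves. Rescale the variables of color $i$ by $q^{-i}$. Let $\partial$ antisymmetrize within each color and then divide by the Vandermonde determinants. Theorem~\ref{Identify} states that
\begin{equation}\label{IntroId}
P^u_\la[\XN;q,t]=\kappa_\la\,\partial E_{\mu(\la)},
\end{equation}
where $\kappa_\la$ is an explicit signed power of $q$. For $u=\id$ and $r\mid N$, $E_\mu$ is the nonsymmetric Macdonald polynomial of $GL_N$ with parameters $(q^r,t/q)$. In general it is a twist of that polynomial by Hecke operators. We prove \eqref{IntroId} from the triangularity conditions, by observing that the wreath Cauchy kernel is the antisymmetrization of the kernel of Mimachi and Noumi \cite{MN}. The argument uses neither geometry nor quantum toroidal algebras, and it also establishes that the $P^u_\la$ exist.

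\subsection{Earlier work}
Existence and positivity of wreath Macdonald polynomials are due to Bezrukavnikov and Finkelberg \cite{BF}; see Losev \cite{L} and the survey \cite{OS2} for general $u$. We do not reprove positivity. The first order operators appeared in \cite{OS1}. They, the operators of \cite{OSW}, and the later identities of Romero and Wen \cite{RW1,RW2} all rest on Wen's theorem \cite{Wen}, which requires $r\ge3$ and $u=\id$. The introduction of \cite{OS2} leaves open whether that method can characterize the bases with $u\neq\id$. We know of no earlier explicit eigenoperators for general $u$.

The closest precedent for \eqref{IntroId} is the work of Nagao \cite{Nag}. Cherednik operators act on $q$-wedge spaces by \cite{STU,VV}. For $r\ge3$, Nagao built triangular joint eigenvectors there out of nonsymmetric Macdonald polynomials, and matched them with fixed points of cyclic quiver varieties. For $u=\id$, our Section~\ref{Cher} is essentially a version of his construction. Partial antisymmetrizations of $E_\mu$ have also been studied as Macdonald polynomials with prescribed symmetry \cite{Bar}, and the case $r=1$ of \eqref{IntroId} is classical \cite{Mar}. What we add is the identification with Haiman's polynomials, its extension to all $u$, and formula \eqref{MainOp}.

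\subsection{Outline}
Section~\ref{Wreath} defines $P^u_\la$ and restates the definition in terms of a Cauchy kernel. Section~\ref{Cher} constructs triangular eigenfunctions from Cherednik operators. Section~\ref{Kernel} proves \eqref{IntroId}. Section~\ref{Diff} computes the operators, first as ordered products and then in the form \eqref{MainOp}, with an example of each.

\section{Wreath Macdonald functions}\label{Wreath}

Fix $r\ge1$, an $r$-core $\gamma$, and a permutation $u$ of $I$. We identify $I$ with $\{0,\dots,r-1\}$ when colors are compared or used as exponents. We work over $\K=\mathbb{Q}(q,t)$ and set $\tau=t/q$ and $Q=q^r$.

\subsection{Cores and quotients}\label{Cores}
Let $\Y_\gamma$ be the set of partitions with $r$-core $\gamma$. For $N\ge\ell(\gamma)$, let $\Y_{\gamma,N}$ consist of those of length at most $N$. For $\la\in\Y_{\gamma,N}$ put $\beta_b(\la)=\la_b+N-b$, where $1\le b\le N$. With colors and $o$ as in the introduction, row $b$ has color $p$ exactly when $\beta_b(\la)\equiv o(p)\bmod r$.

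We use the following standard facts \cite[I.1, Ex.~8]{Mac}. The number $N_p$ of rows $b\le N$ of color $p$ is the same for all $\la\in\Y_{\gamma,N}$, and the vector $\Nd$ determines the core. The $\beta_b(\la)$ of color $p$ are the numbers
\[
r\big(\la^{[p]}_a+N_p-a\big)+o(p),\qquad 1\le a\le N_p,
\]
for a partition $\la^{[p]}$ that does not depend on $N$. The map $\la\mapsto(\la^{[p]})_{p\in I}$ is a bijection from $\Y_\gamma$ to all multipartitions. It takes $\Y_{\gamma,N}$ onto those with $\ell(\la^{[p]})\le N_p$ for all $p$, and $|\la|=|\gamma|+r\sum_p|\la^{[p]}|$.

In the labeling of \cite{OSW}, component $i$ of the $r$-quotient is $\la^{[u(i)]}$. The compatible vectors $\Nd$ of that paper are those obtained from $u=\id$ and $r\mid N$. In our setting every pair $(\Nd,o)$ occurs: take the core whose $\beta$-numbers are $ra+o(p)$ for $0\le a<N_p$.

\subsection{Symmetric functions}
Let $\Lambda^I$ be the tensor product of the rings of symmetric functions in the alphabets $X^{(i)}$. The elements $\sS_\la=\prod_p s_{\la^{[p]}}[X^{(p)}]$, for $\la\in\Y_\gamma$, form an orthonormal basis for the Hall pairing. Let $\cP_a$ be the algebra endomorphism given by
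\[
p_k[X^{(i)}]\mapsto p_k[X^{(i)}]-a^kp_k[X^{(i-1)}],
\]
and let $\Phi=\cP_q\cP_t^{-1}$. The \textit{wreath Macdonald function} $P^u_\la=P^u_\la[X^\bullet;q,t]$ is defined by
\begin{equation}\label{Def}
P^u_\la\in\sS_\la+\sum_{\nu<\la}\K\,\sS_\nu,\qquad
\Phi(P^u_\la)\in\K^\times\sS_\la+\sum_{\nu>\la}\K\,\sS_\nu.
\end{equation}
Here $<$ is dominance order on partitions in $\Y_\gamma$ of equal size. These are Haiman's two triangularity conditions on $\cP_t^{-1}P^u_\la$, with $t$ inverted. For $u=\id$ we get the function $P_\la[X^\bullet;q,t]$ of \cite{OSW}. Varying $\gamma$ and $u$ gives, up to labeling, the bases attached in \cite{OS2} to arbitrary affine Weyl group elements.

We write $f[\XN]$ for the restriction of $f$ to $N_i$ variables of each color $i$, and $\Lambda_\Nd$ for the ring of polynomials invariant under $\fS_\Nd=\prod_i\fS_{N_i}$. The $\sS_\la[\XN]$ with $\la\in\Y_{\gamma,N}$ form a basis of $\Lambda_\Nd$, and the others vanish. A family in $\Lambda_\Nd$ indexed by $\Y_{\gamma,N}$ is \textit{unitriangular} if it satisfies the first condition of \eqref{Def} in this basis.

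\subsection{The Cauchy kernel}
With a second family of alphabets $X'$, put $\Pi=\sum_{\nu\in\Y_\gamma}\Phi^{-1}(\sS_\nu)[X]\,\sS_\nu[X']$.

\begin{lem}\label{Criterion}
Suppose that for every $N\ge\ell(\gamma)$ there are unitriangular families $F_\la,F'_\la$ and scalars $b_\la$ with
\[
\Pi[\XN,\XN']=\sum_{\la\in\Y_{\gamma,N}}b_\la F_\la[\XN]F'_\la[\XN'].
\]
Then \eqref{Def} has a unique solution for each $\la\in\Y_\gamma$, and $P^u_\la[\XN]=F_\la$ for all $N$ and all $\la\in\Y_{\gamma,N}$.
\end{lem}

\begin{proof}
Consider partitions of a fixed size $m$, and first take $N\ge m$. Restriction is then injective in the corresponding degree, so $F_\la,F'_\la$ lift to $P_\la,P'_\la\in\Lambda^I$. In that degree,
\[
\sum_\la b_\la\Phi(P_\la)[X]P'_\la[X']=\sum_\nu\sS_\nu[X]\sS_\nu[X'].
\]
Thus $\{b_\la\Phi(P_\la)\}$ is the basis dual to $\{P'_\la\}$. It follows that $b_\la\neq0$ and $b_\la\Phi(P_\la)\in\sS_\la+\sum_{\nu>\la}\K\sS_\nu$, so $P_\la$ satisfies \eqref{Def}. Any other solution is $P_\la+\sum_{\nu<\la}c_\nu P_\nu$. If $\nu$ were minimal with $c_\nu\ne0$, then $\sS_\nu$ would occur in its image under $\Phi$. This proves uniqueness.

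Now let $N$ be arbitrary. Since $\nu\le\la$ implies $\ell(\nu)\ge\ell(\la)$, the restrictions of $P_\la$ and $P'_\la$ vanish when $\ell(\la)>N$. Restricting $\Pi=\sum b_\la P_\la P'_\la$ factors the Schur coefficient matrix of $\Pi[\XN,\XN']$ into a unitriangular, an invertible diagonal, and an oppositely unitriangular matrix. The hypothesis gives a second factorization of this shape. Such a factorization of an invertible matrix is unique, so $P_\la[\XN]=F_\la$.
\end{proof}

From now on $N$ is fixed. Number the variables $x_1,\dots,x_N$ so that the color $c(k)$ of $x_k$ is weakly increasing in $k$. Let $B_i=\{k:c(k)=i\}$, and rescale:
\[
x_k=q^{c(k)}z_k,\qquad x'_k=q^{-c(k)}w_k.
\]

\begin{lem}\label{Product}
Let $\Pi_0=\prod_{j,k}(\tau Qz_jw_k;Q)_\infty/(Qz_jw_k;Q)_\infty$. As power series in $z$ and $w$,
\[
\Pi[\XN,\XN']=\Pi_0\prod_{c(j)=c(k)}\frac1{1-z_jw_k}\prod_{c(j)<c(k)}\frac{1-\tau z_jw_k}{1-z_jw_k}.
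\]
\end{lem}

\begin{proof}
By the Cauchy identity, $\log\Pi=\sum_{d\ge1}\frac1d\sum_i\Phi^{-1}(p_d[X^{(i)}])\,p_d[X'^{(i)}]$. Moreover,
\[
\Phi^{-1}(p_d[X^{(i)}])=p_d[X^{(i)}]+(1-\tau^d)\sum_{m\ge1}q^{md}p_d[X^{(i-m)}].
\]
The first term gives the product over $c(j)=c(k)$. The second gives a factor $(1-\tau q^mx_jx'_k)/(1-q^mx_jx'_k)$ for each $m\ge1$ congruent to $c(k)-c(j)$. Here $q^mx_jx_k'=Q^az_jw_k$, where $a$ runs over $a\ge0$ if $c(j)<c(k)$ and over $a\ge1$ otherwise.
\end{proof}

\section{Cherednik operators}\label{Cher}

The facts in \ref{RMat}--\ref{Tri} are standard for the usual Cherednik operators \cite{C}. We need them for a twisted ordering of the variables, so we give proofs.

\subsection{$R$-matrices}\label{RMat}
Define a total order on $\{1,\dots,N\}$ by
\[
j\prec k\iff o(c(j))<o(c(k)),\quad\text{or}\quad c(j)=c(k)\text{ and }j>k.
\]
Let $h(k)=\#\{j:j\prec k\}$, and let $j\wedge k$ be the $\prec$-smaller of $j$ and $k$. Write $\sigma_{jk}$ for the exchange of $z_j$ and $z_k$, and $T_k$ for the shift $z_k\mapsto qz_k$. For $j\ne k$ define an operator on $\K(z)$ by
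\[
R_{jk}=\frac{\tau z_j-z_k}{z_j-z_k}+\frac{(1-\tau)z_{j\wedge k}}{z_j-z_k}\,\sigma_{jk}.
\]
It is linear over the $\sigma_{jk}$-invariant functions. For $j\prec k$, it and $R_{kj}$ are determined by
\begin{equation}\label{RBasis}
R_{jk}1=1,\quad R_{jk}z_j=\tau z_j,\qquad R_{kj}1=\tau,\quad R_{kj}z_j=z_j.
\end{equation}
In particular, the $R_{jk}$ preserve polynomials and their degrees.

\begin{lem}\label{RLem}
Let $j,k,m$ be distinct, and put $G_{jk}=R_{jk}\sigma_{jk}$.
\begin{enumerate}
\item $R_{jk}R_{kj}=\tau$, and $R_{jk}$ commutes with $T_jT_k$ and $T_m$.
\item $R_{jk}R_{jm}R_{km}=R_{km}R_{jm}R_{jk}$.
\item The eigenspaces of $G_{jk}$ are the $\sigma_{jk}$-invariants and $(\tau z_j-z_k)$ times the invariants. The respective eigenvalues are $1,-\tau$ if $j\prec k$, and $\tau,-1$ if $k\prec j$.
\item If $k\prec j$, then $(1-\sigma_{jk})R_{jk}=1-\sigma_{jk}$.
\end{enumerate}
\end{lem}

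\begin{proof}
Parts (1), (3), and (4) follow from \eqref{RBasis} and the homogeneity of the coefficients. If $k\prec j$, then $G_{jk}=\tau+\frac{\tau z_j-z_k}{z_j-z_k}(\sigma_{jk}-1)$ is a Demazure--Lusztig operator. For $m\prec k\prec j$, part (2) is the braid relation $G_{jk}G_{km}G_{jk}=G_{km}G_{jk}G_{km}$ \cite[\S1]{MN} with the transpositions moved to the right. Multiplying (2) on the left and right by $R_{kj}$ gives the relation for $(k,j,m)$. Doing the same with $R_{mk}$ gives the relation for $(j,m,k)$. So (2) holds for all six orderings.
\end{proof}

\subsection{Commuting operators}
For an arrangement $v=(v_1,\dots,v_N)$ of $\{1,\dots,N\}$ and $k=v_a$, put
\[
Y^v_k=R_{k,v_{a+1}}\cdots R_{k,v_N}\,T_k^r\,R_{k,v_1}\cdots R_{k,v_{a-1}}.
\]
We write $Y_k$ when $v=(1,\dots,N)$ and $Y'_k$ when $v=(N,\dots,1)$.

\begin{lem}\label{YLem}
Suppose that $j$ immediately precedes $k$ in $v$, and let $v'$ be $v$ with $j$ and $k$ exchanged.
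\begin{enumerate}
\item $Y^v_mR_{jk}=R_{jk}Y^{v'}_m$ for all $m$.
\item The operators $Y^v_1,\dots,Y^v_N$ commute.
\item Suppose also that $j$ and $k$ are consecutive for $\prec$, and put $G=G_{jk}$. Then $GY^v_kG=\tau Y^v_j$, and $G$ commutes with $Y_j^v+Y_k^v$, with $Y_j^vY_k^v$, and with $Y^v_m$ for $m\ne j,k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $m\ne j,k$, the only factors of $Y_m^v$ involving $j$ or $k$ are the adjacent factors $R_{mj}R_{mk}$, and Lemma~\ref{RLem}(2) applies. For the other two indices we can write
\[
Y_j^v=R_{jk}O_j,\quad Y_j^{v'}=O_jR_{jk},\qquad Y_k^v=O_kR_{kj},\quad Y_k^{v'}=R_{kj}O_k,
\]
and the claim follows from $R_{jk}R_{kj}=R_{kj}R_{jk}=\tau$.

(2) By (1), the families for different $v$ are simultaneously conjugate. So it suffices to show that $Y_j^v$ and $Y^v_k$ commute when $v=(j,k,\dots)$. Put $M_l=R_{l,v_3}\cdots R_{l,v_N}$. Then
\[
Y^v_kY^v_j=\tau M_kM_jT_j^rT_k^r,\qquad Y_j^vY_k^v=R_{jk}M_jM_kR_{kj}T_j^rT_k^r.
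\]
Repeated use of Lemma~\ref{RLem}(2) gives $R_{jk}M_jM_k=M_kM_jR_{jk}$, so these agree.

(3) For $m\ne j,k$, conjugation by $\sigma_{jk}$ now exchanges $R_{mj}$ with $R_{mk}$, and $R_{jm}$ with $R_{km}$. Hence $G$ commutes with $R_{mj}R_{mk}$, and so with $Y_m^v$. Also $\sigma_{jk}O_k\sigma_{jk}=O_j$, which gives $GY^v_kG=\tau Y^v_j$. By Lemma~\ref{RLem}(3), $\tau G^{-1}=G-a$ for a scalar $a$. Therefore
\[
GY^v_j-aY^v_j=Y^v_kG,\qquad Y^v_jG-aY^v_j=GY^v_k.
\]
Subtracting shows that $G$ commutes with the sum. Finally, $\tau GY^v_kY^v_j=GY_k^vGY_k^vG=\tau Y^v_jY^v_kG$, and (2) finishes the proof.
\end{proof}

\subsection{Triangularity}\label{Tri}
Let $\mu\in\Z_{\ge0}^N$ and $j\prec k$. A \textit{squeeze} replaces $(\mu_j,\mu_k)$ by two integers with the same sum lying strictly between them, or exchanges them provided $\mu_j<\mu_k$. Write $\nu\sqsubset\mu$ if $\nu$ is obtained from $\mu$ by one or more squeezes. Put
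\[
\|\mu\|=\sum_k\big(N\mu_k+h(k)\big)^2,
\]
and let $a(\mu)$ be the decreasing rearrangement of the numbers $r\mu_k+o(c(k))$. A squeeze moves two of the numbers $N\mu_k+h(k)$ strictly inside the interval they span, and two of the numbers $r\mu_k+o(c(k))$ weakly inside theirs. It preserves both sums. Hence
\begin{equation}\label{Squeeze}
\nu\sqsubset\mu\quad\Longrightarrow\quad\|\nu\|<\|\mu\|\ \text{ and }\ a(\nu)\le a(\mu)\text{ in dominance order}.
\end{equation}

\begin{lem}\label{ELem}
Let $\rho_k(\mu)=\#\{j:N\mu_j+h(j)<N\mu_k+h(k)\}$. There are unique $E_\mu,E'_\mu\in z^\mu+\sum_{\nu\sqsubset\mu}\K z^\nu$ such that, for all $k$,
\[
Y_kE_\mu=Q^{\mu_k}\tau^{\rho_k(\mu)}E_\mu,\qquad Y'_kE'_\mu=Q^{\mu_k}\tau^{\rho_k(\mu)}E'_\mu.
\]
\end{lem}

\begin{proof}
For $j\prec k$ and $d\ge1$ we have
\[
R_{jk}z_j^d=\tau z_j^d+(\tau-1)\sum_{a=1}^{d-1}z_j^az_k^{d-a},\qquad
R_{jk}z_k^d=z_k^d+(1-\tau)\sum_{a=1}^{d}z_j^az_k^{d-a}.
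\]
So $R_{jk}$ and $R_{kj}=\tau R_{jk}^{-1}$ are triangular for $\sqsubset$. For any $k\neq l$, the diagonal entry of $R_{kl}$ at $z^\mu$ is $\tau$ if $N\mu_l+h(l)<N\mu_k+h(k)$, and $1$ otherwise. Thus each $Y_k^v$ is triangular with diagonal entry $Q^{\mu_k}\tau^{\rho_k(\mu)}$. These entries determine $\mu$, because $Q$ and $\tau$ are multiplicatively independent. The lemma now follows from Lemma~\ref{YLem}(2).
\end{proof}

\begin{rem}\label{Usual}
If $u=\id$ and $r\mid N$, then $\prec$ is the reverse of the usual order. In that case $Y_k$ is $\tau^{(N-1)/2}$ times the Cherednik operator \cite[(1.7)]{MN}, and $E_\mu$ is the nonsymmetric Macdonald polynomial $E_\mu(z\,|\,q^r,t/q)$ of that paper. In general, Lemma~\ref{YLem}(1) obtains $E_\mu$ from such a polynomial, in renumbered variables, by applying a product of $R$-matrices and a scalar. Twists of this kind are known as permuted-basement Macdonald polynomials \cite{Ale}.
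\end{rem}

\subsection{Antisymmetrization}
For $B\subset\{1,\dots,N\}$, let $\Delta_a(B)=\prod_{j<k\in B}(az_j-z_k)$, and let $\Delta_a=\prod_i\Delta_a(B_i)$. Define
\[
\partial=\Delta_1^{-1}\sum_{\sigma\in\fS_\Nd}\mathrm{sgn}(\sigma)\,\sigma:\ \K[z]\twoheadrightarrow\Lambda_\Nd.
\]
The kernel of $\partial$ is the sum of the spaces of $\sigma_{k,k+1}$-invariant polynomials, over all $k$ with $c(k)=c(k+1)$. We will also use the identity \cite[III.(1.4)]{Mac}
\begin{equation}\label{Poincare}
\sum_{\sigma\in\fS_B}\sigma\left(\frac{\Delta_\tau(B)}{\Delta_1(B)}\right)=[\,|B|\,]!,\qquad [m]!=\prod_{a=1}^m\frac{1-\tau^a}{1-\tau}.
\end{equation}

Let $\varphi$ be an $\fS_\Nd$-invariant Laurent polynomial in $N$ variables. Write $\varphi(Y)$ for its value at the operators $q^{o(c(k))}Y_k$, and define $\varphi(Y')$ likewise. If $c(k)=c(k+1)$, Lemma~\ref{YLem}(3) shows that $\varphi(Y)$ commutes with $G_{k,k+1}$ and $\varphi(Y')$ commutes with $G_{k+1,k}$. By Lemma~\ref{RLem}(3), both operators preserve $\ker\partial$. So there are operators $D_\varphi,D'_\varphi$ on $\Lambda_\Nd$ with
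\[
D_\varphi\,\partial=\partial\,\varphi(Y),\qquad D'_\varphi\,\partial=\partial\,\varphi(Y').
\]

For $\la\in\Y_{\gamma,N}$, let $\mu(\la)$ be the vector whose entries on $B_p$ are the numbers $\la^{[p]}_a+N_p-a$ in increasing order. Put
\[
\kappa_\la=\prod_{p=0}^{r-1}(-1)^{\binom{N_p}2}q^{p|\la^{[p]}|},\qquad F_\la=\kappa_\la\,\partial E_{\mu(\la)}.
\]
Define $F'_\la$ in the same way from $E'_{\mu(\la)}$, in the variables $w$, with $q^{-1}$ in place of $q$ in $\kappa_\la$. Finally, let $\varphi(\la)$ be the value of $\varphi$ when its variables of color $p$ are the $q^{\la_b}t^{N-b}$ for the rows $b\le N$ of color $p$.

\begin{prop}\label{FProp}
The families $F_\la$ and $F'_\la$ are unitriangular in $\XN$ and $\XN'$ respectively. They satisfy $D_\varphi F_\la=\varphi(\la)F_\la$ and $D'_\varphi F'_\la=\varphi(\la)F'_\la$.
\end{prop}

\begin{proof}
Let $\mu=\mu(\la)$, so that $a(\mu)=\beta(\la)$. The bialternant formula gives $\kappa_\la\partial z^\mu=\sS_\la[\XN]$. Now let $\nu\sqsubset\mu$. Either $\partial z^\nu=0$, or $\partial z^\nu$ is a multiple of $\sS_{\tilde\la}[\XN]$ with $\beta(\tilde\la)=a(\nu)$. In the second case $\tilde\la\le\la$ by \eqref{Squeeze}, and equality forces $\nu\in\fS_\Nd\mu$. Along each $B_p$, $\mu$ increases and $h$ decreases. By the rearrangement inequality, $\mu$ minimizes $\|\cdot\|$ on its orbit. So \eqref{Squeeze} excludes equality.

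The numbers $r\mu_k+o(c(k))$ are distinct, and they are in the same relative order as the $N\mu_k+h(k)$. If $r\mu_k+o(c(k))=\beta_b(\la)$, then $\rho_k(\mu)=N-b$. The eigenvalue of $q^{o(c(k))}Y_k$ on $E_\mu$ is therefore $q^{\beta_b(\la)}\tau^{N-b}=q^{\la_b}t^{N-b}$. The same argument applies to $F'_\la$.
\end{proof}

\section{Kernel identities}\label{Kernel}

\subsection{The nonsymmetric kernel}
For an arrangement $v$, put
\[
\cK^v=\Pi_0\prod_k\frac1{1-z_kw_k}\prod_{j\text{ before }k\text{ in }v}\frac{1-\tau z_jw_k}{1-z_jw_k}.
\]
Then $\cK=\cK^{(1,\dots,N)}$ is the kernel \cite[(0.1)]{MN} with parameters $(Q,\tau)$. The next lemma adapts \cite[Proposition~2.3]{MN} to the order $\prec$. Superscripts $z$ and $w$ indicate the variables acted on.

\begin{lem}\label{Intertwine}
For all $k$, we have $Y_k^z\,\cK=(Y'_k)^w\,\cK$.
\end{lem}

\begin{proof}
Let $j$ immediately precede $k$ in $v$, and let $v'$ be $v$ with them exchanged. We claim that
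\begin{equation}\label{Exchange}
R^z_{jk}\cK^{v'}=R^w_{jk}\cK^v.
\end{equation}
We have $\cK^v=\Xi\,(1-\tau z_jw_k)(1-z_kw_j)$ and $\cK^{v'}=\Xi\,(1-\tau z_kw_j)(1-z_jw_k)$, where $\Xi$ is invariant under both $\sigma^z_{jk}$ and $\sigma^w_{jk}$. If $j\prec k$, then by \eqref{RBasis} both sides of \eqref{Exchange} equal
\[
\Xi\,\big(1-\tau z_jw_k-\tau z_kw_j-\tau(1-\tau)z_jw_j+\tau z_jz_kw_jw_k\big).
\]
If $k\prec j$, this case gives $R^z_{kj}\cK^v=R^w_{kj}\cK^{v'}$, and applying $R_{jk}^zR^w_{jk}$ yields \eqref{Exchange}.

Next, for any arrangement $\bar v$ of the indices other than $k$,
\begin{equation}\label{Rotate}
(T^z_k)^r\,\cK^{(k,\bar v)}=(T^w_k)^r\,\cK^{(\bar v,k)}.
\end{equation}
Indeed, on both sides each of $y=z_kw_l$ and $y=z_lw_k$, for $l\ne k$, contributes $(\tau Qy;Q)_\infty/(Qy;Q)_\infty$. The remaining factors visibly agree.

Now apply the factors of $Y_k^z$ to $\cK$, starting from the right. By \eqref{Exchange}, the factors $R_{k,k-1},\dots,R_{k,1}$ move $k$ to the front of the arrangement. By \eqref{Rotate}, the shift moves it to the back. The factors $R_{k,N},\dots,R_{k,k+1}$ then return it to its original place. Each factor is traded for the same operator in $w$. Operators in $z$ commute with operators in $w$, so the new factors accumulate in reverse order, and their product is $(Y_k')^w$.
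\end{proof}

\begin{lem}\label{Anti}
We have $\partial^z\partial^w\cK=C\,\Pi[\XN,\XN']$ for some $C\in\K^\times$.
\end{lem}

\begin{proof}
By Lemma~\ref{Product}, $\cK=\Pi\prod_i\theta_i$, where
\[
\theta_i=\prod_{j<k\in B_i}(1-\tau z_jw_k)(1-z_kw_j).
\]
The series $\Pi$ is $\fS_\Nd$-invariant in $z$ and in $w$. Each $\theta_i$ has degree at most $N_i-1$ in every variable. So $C=\partial^z\partial^w\prod_i\theta_i$ is free of $z$ and $w$, and is a polynomial in $\tau$. At $\tau=1$, Cauchy's determinant shows that the antisymmetrization of $\theta_i$ in $z$ is the product of the Vandermonde determinants in $z$ and in $w$. Hence $C|_{\tau=1}=\prod_iN_i!\ne0$.
\end{proof}

\subsection{Identification with wreath Macdonald polynomials}

\begin{thm}\label{Identify}
For all $r\ge1$, $u$, and $\la$, the function $P^u_\la$ exists and is unique. For every $N\ge\ell(\la)$,
\[
P^u_\la[\XN;q,t]=\kappa_\la\,\partial E_{\mu(\la)}.
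\]
Moreover, $D_\varphi P^u_\la[\XN]=\varphi(\la)P^u_\la[\XN]$ for every $\fS_\Nd$-invariant Laurent polynomial $\varphi$.
\end{thm}

\begin{proof}
Lemmas~\ref{YLem}(2) and~\ref{Intertwine} give $\varphi(Y)^z\cK=\varphi(Y')^w\cK$. Applying $\partial^z\partial^w$ and using Lemma~\ref{Anti}, we get $D_\varphi^z\Pi=(D'_\varphi)^w\Pi$. By Proposition~\ref{FProp} we may expand $\Pi=\sum b_{\la\nu}F_\la F'_\nu$, and then $b_{\la\nu}(\varphi(\la)-\varphi(\nu))=0$. When $\varphi$ is the sum of all variables, $\varphi(\la)=\sum_bq^{\la_b}t^{N-b}$ determines $\la$. So $b_{\la\nu}=0$ for $\la\ne\nu$. This holds for every $N\ge\ell(\gamma)$, and Lemma~\ref{Criterion} applies.
\end{proof}

Take $u=\id$, $\gamma=\varnothing$, and $N=r$. Then every $N_i$ equals $1$, and $\partial$ is the identity. Remark~\ref{Usual} gives the following.

\begin{cor}
Let $\mu=(\mu_0,\dots,\mu_{r-1})\in\Z_{\ge0}^r$, and let $\la$ have empty core and $r$-quotient $((\mu_0),\dots,(\mu_{r-1}))$. With one variable $x^{(i)}$ of each color,
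\[
P^{\id}_\la[\XN;q,t]=q^{\sum_ii\mu_i}\,E_\mu\big(x^{(0)},q^{-1}x^{(1)},\dots,q^{1-r}x^{(r-1)}\,\big|\,q^r,t/q\big).
\]
\end{cor}

\section{Difference operators}\label{Diff}

Fix $p\in I$ and $1\le n\le N_p$. Put $S=S_p$, so that $|S|=o(p)$. Let $\epsilon_i=1$ for $i\in S$, and $\epsilon_i=0$ otherwise. In this section $D$ denotes $D_\varphi$, where $\varphi$ is $e_n$ of the variables of color $p$. We will show that $D=D^S_{p,n}$.

\subsection{Crossing one color}
Let $K_{jk}$ exchange $x_j$ and $x_k$, with $K_{jj}=1$. For $j\in B_p$ and $i\ne p$, define an operator on rational functions symmetric in color $i$:
\begin{equation}\label{LDef}
L_{j,i}=\sum_{k\in B_i\cup\{j\}}\left(\frac{x_k}{x_j}\right)^{\epsilon_i}\prod_{\substack{l\in B_i\cup\{j\}\\ l\ne k}}\frac{\tau x_j-x_l}{x_k-x_l}\ K_{jk}.
\end{equation}
Its values are again symmetric in color $i$.

\begin{lem}\label{Cross}
Let $B_i=\{k_1<\dots<k_m\}$. If $f$ is symmetric in color $i$, then
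\[
R_{j,k_1}\cdots R_{j,k_m}\big(\Delta_\tau(B_i)f\big)=\Delta_\tau(B_i)\,T_j^{i-p}L_{j,i}T_j^{p-i}f.
\]
\end{lem}

\begin{proof}
The operator $T_j^{i-p}L_{j,i}T_j^{p-i}$ is \eqref{LDef} with $z$ in place of $x$ and $\sigma_{jk}$ in place of $K_{jk}$.

By Lemma~\ref{RLem}(3), the joint $(-1)$-eigenspace of the $G_{k,k+1}$ with $k,k+1\in B_i$ consists of $\Delta_\tau(B_i)$ times the functions symmetric in color $i$. The product of $R$-matrices commutes with these $G_{k,k+1}$, as in the proof of Lemma~\ref{YLem}(3). So the left side divided by $\Delta_\tau(B_i)$ is symmetric in color $i$.

Expanding the product writes this quotient as $\sum_{k\in B_i\cup\{j\}}C_k\,\sigma_{jk}f$, with $C_k$ independent of $f$. A term contributes to $C_k$ when the rightmost transposition it uses is $\sigma_{jk}$, and to $C_j$ when it uses none. Only one term contributes to $C_j$, and only one to $C_{k_1}$. They give
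\[
C_j=\prod_{l\in B_i}\frac{\tau z_j-z_l}{z_j-z_l},\qquad
C_{k_1}=\frac{(1-\tau)z_{j\wedge k_1}}{z_j-z_{k_1}}\prod_{l\in B_i\setminus\{k_1\}}\frac{\tau z_j-z_l}{z_{k_1}-z_l}.
\]
These are the required coefficients, since $z_{j\wedge k_1}=z_j(z_{k_1}/z_j)^{\epsilon_i}$. Finally, take $f=1,z_j,\dots,z_j^m$. Symmetry of the result and invertibility of the Vandermonde matrix give $\sigma(C_k)=C_{\sigma(k)}$ for $\sigma\in\fS_{B_i}$. This determines the other coefficients.
\end{proof}

\subsection{Ordered products}
For $j\in B_p$ put
\[
\cL_j=T_jL_{j,p+1}T_jL_{j,p+2}\cdots T_jL_{j,p-1}T_j,
\]
which has $r$ factors $T_j$. For a sequence $\bj=(j_1,\dots,j_n)$ of distinct elements of $B_p$, put
\[
A_\bj(y)=\prod_{a=1}^n\ \prod_{l\in B_p\setminus\{j_a,\dots,j_n\}}(yx_{j_a}-x_l).
\]

\begin{prop}\label{Ordered}
For $f\in\Lambda_\Nd$,
\begin{equation}\label{OrdOp}
Df=\frac{q^{n|S|}\tau^{\binom n2}}{[n]!}\sum_\bj\frac1{A_\bj(1)}\,\cL_{j_1}\cdots\cL_{j_n}\big(A_\bj(\tau)f\big).
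\end{equation}
\end{prop}

\begin{proof}
Put $g=\Delta_\tau f$ and $m=N_p$. By \eqref{Poincare}, $\partial g=\prod_i[N_i]!\,f$. Hence
\begin{equation}\label{Step0}
\prod_i[N_i]!\ Df=q^{n|S|}\sum_{J\subset B_p,\ |J|=n}\partial\,Y_Jg,\qquad Y_J=\prod_{k\in J}Y_k.
\end{equation}

We first reduce to one subset. For $k,k+1\in B_p$, Lemma~\ref{RLem}(3) and (4) give $G_{k,k+1}g=-g$ and $\partial G_{k,k+1}=-\partial$. By Lemma~\ref{YLem}(3), replacing $k+1\in J$ by $k\notin J$ multiplies $\partial Y_Jg$ by $\tau^{-1}$. Let $J_0=\{k_1<\dots<k_n\}$ consist of the last $n$ elements of $B_p$, and let $B'=B_p\setminus J_0$. Then
\begin{equation}\label{Step1}
\sum_J\partial\,Y_Jg=\tau^{-n(m-n)}\frac{[m]!}{[n]!\,[m-n]!}\,\partial\,Y_{J_0}g.
\end{equation}

Next we simplify $Y_{J_0}$. Write
\[
Y_{k_a}=(R_{k_a,k_{a+1}}\cdots R_{k_a,k_n})\,H_aV_a\,(R_{k_a,k_1}\cdots R_{k_a,k_{a-1}}).
\]
Here $V_a$ collects the factors $R_{k_a,l}$ with $l\in B'$, and $H_a$ collects $T_{k_a}^r$ and the factors involving other colors. We claim that
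\[
Y_{k_n}\cdots Y_{k_a}=\tau^{\binom{n-a+1}2}H_nV_n\cdots H_aV_a\,\Theta_a,\qquad
\Theta_a=\prod_{b=n,\dots,a}\big(R_{k_b,k_1}\cdots R_{k_b,k_{a-1}}\big),
\]
where $b$ decreases from left to right. This is clear for $a=n$. To pass from $a$ to $a-1$, move the factors $R_{k_b,k_{a-1}}$ to the right end of $\Theta_a$. They cancel the first $n-a+1$ factors of $Y_{k_{a-1}}$, leaving $\tau^{n-a+1}$. The rest of $\Theta_a$ commutes with $H_{a-1}V_{a-1}$, and it combines with the last factors of $Y_{k_{a-1}}$ to form $\Theta_{a-1}$. This proves the claim. As $V_a$ commutes with $H_b$ for $b\ne a$, we obtain
\[
Y_{J_0}=\tau^{\binom n2}H_n\cdots H_1V_n\cdots V_1.
\]

Now we apply this to $g$. If $j\in J_0$ and $l\in B'$, then $j\prec l$, so $R_{jl}(\tau z_l-z_j)=-\tau(\tau z_j-z_l)$. When $l$ immediately precedes $j$ in an ordering of $B_p$, the $\tau$-Vandermonde product for that ordering is $\tau z_l-z_j$ times a $\sigma_{jl}$-invariant. So $R_{jl}$ exchanges $l$ and $j$ in the ordering and multiplies by $-\tau$. The factors of $V_n\cdots V_1$ thus move $J_0$ in front of $B'$. Let $\bj=(k_n,\dots,k_1)$, and write $A_\bj$ in the variables $z$ for the moment. Then
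\begin{align*}
V_n\cdots V_1\big(\Delta_\tau(B_p)f\big)&=(-\tau)^{n(m-n)}\Delta_\tau(B')A_\bj(\tau)f,\\
\Delta_1(B_p)&=(-1)^{n(m-n)}\Delta_1(B')A_\bj(1).
\end{align*}
By Lemma~\ref{Cross}, moving $\prod_{i\ne p}\Delta_\tau(B_i)$ to the left through $H_a$ turns $H_a$ into $\cL_{k_a}$, because the powers of $T_{k_a}$ telescope. Therefore
\[
\frac{Y_{J_0}g}{\Delta_1}=\tau^{\binom n2+n(m-n)}\,\frac{\Delta_\tau(B')}{\Delta_1(B')}\prod_{i\ne p}\frac{\Delta_\tau(B_i)}{\Delta_1(B_i)}\cdot\frac1{A_\bj(1)}\cL_{j_1}\cdots\cL_{j_n}\big(A_\bj(\tau)f\big).
\]
Rewriting both $A_\bj$ in the variables $x$ does not change this expression. The part after the dot is symmetric in $B'$ and in each color $i\neq p$. By \eqref{Poincare}, summing over $\fS_\Nd$ gives $\tau^{\binom n2+n(m-n)}[m-n]!\prod_{i\ne p}[N_i]!$ times the sum in \eqref{OrdOp}. Combine this with \eqref{Step0} and \eqref{Step1}.
\end{proof}

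\begin{rem}\label{Compare}
Let $u=\id$ and $r\mid N$, so that $S=\{p+1,\dots,r-1\}$. Then \eqref{OrdOp} is the operator $D_{p,n}(\XN;q,t)$ displayed in the introduction of \cite{OSW}, as we now check.

A term of $\cL_j$ selects $x_j$ and at most one variable of each other color. This is a shift pattern $\underline J$ of that paper, and the resulting substitution is their $T_{\underline J}$. Let $y_i$ be the selected variable of color $i$, or $qy_{i-1}$ if there is none; these are their gap labels. The monomials in $q^{|S|}\cL_j$ multiply to $y_{r-1}/y_p$. Apart from its monomial, color $i\ne p$ contributes
\[
\prod_{l\in B_i,\ x_l\ne y_i}\frac{ty_{i-1}-x_l}{y_i-x_l},
\]
times $(t-q)y_{i-1}/(y_i-qy_{i-1})$ if a variable of color $i$ is selected. These are their factors for $i\ne p$.

The $a$th factor of $A_\bj(\tau)$ commutes with $\cL_{j_b}$ for $b>a$. Moving it through $T_{\underline J_a}$ produces their numerator of color $p$. Their denominators of color $p$ multiply to $(-1)^{\binom n2}A_\bj(1)$, which absorbs their sign. The remaining constants agree because $(1-\tau^{-1})^n/\prod_{k=1}^n(1-\tau^{-k})=\tau^{\binom n2}/[n]!$.
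\end{rem}

\begin{ex}
Let $r=N=3$, $\gamma=\varnothing$, and let $u$ exchange $1$ and $2$. There is one variable $x^{(i)}$ of each color, and $(o(0),o(1),o(2))=(2,0,1)$. We have $\sS_{(1,1,1)}=p_1[X^{(1)}]$ and $\sS_{(2,1)}=p_1[X^{(2)}]$. Also,
\[
(1-t^3)\,\Phi(p_1[X^{(i)}])=(1-qt^2)p_1[X^{(i)}]+(t-q)p_1[X^{(i-1)}]+t(t-q)p_1[X^{(i-2)}].
\]
So the definition \eqref{Def} gives
\[
P^u_{(2,1)}[\XN]=x^{(2)}+\frac{q-t}{1-qt^2}\,x^{(1)}.
\]
For $p=n=1$ we have $S=\varnothing$. Formula \eqref{OrdOp} gives $Dx^{(1)}=qt^2x^{(1)}$ and $Dx^{(2)}=x^{(2)}+(q-t)x^{(1)}$, so $D$ fixes $P^u_{(2,1)}[\XN]$. As predicted, the only row of color $1$ is $b=3$, and $q^{\la_3}t^{N-3}=1$.
\end{ex}

\subsection{Normal ordering}
The next identity is a known expression for the domain wall partition function of Korepin and Izergin \cite{Kor,Ize}. We include the short proof by Korepin's recursion.

\begin{lem}\label{Sym}
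The polynomial \eqref{IK} is the sum, over all orderings of $\eta_1,\dots,\eta_n$, of
\[
\prod_{a<b}\frac{(\tau\xi_a-\eta_b)(\eta_a-\xi_b)(\tau\eta_b-\eta_a)}{\eta_a-\eta_b}.
\]
\end{lem}

\begin{proof}
Both expressions equal $1$ for $n=1$. Both are symmetric in the $\eta_b$ and are polynomials of degree less than $n$ in $\xi_n$. So it suffices to compare them at $\xi_n=\eta_n$. There, the last row of the determinant has a single nonzero entry, and only the orderings that end in $\eta_n$ contribute to the sum. Each expression becomes $\prod_{a<n}(\tau\xi_a-\eta_n)(\tau\eta_n-\eta_a)$ times its analogue for $n-1$.
\end{proof}

For a sequence $\bj$ as above, put $\xi_a=x_{j_a}$, $Z=\{\xi_1,\dots,\xi_n\}$, and $\delta=\prod_{a<b}(\tau\xi_b-\xi_a)$.

\begin{lem}\label{Fuse}
Let $i\ne p$, and let $f=f[Z;X^{(i)}]$ be symmetric in $Z$ and in $X^{(i)}$. Then $L_{j_1,i}\cdots L_{j_n,i}(\delta f)=\delta\,\mathbf L_if$, where
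\[
\mathbf L_if=\sum_{\substack{Z'\sqcup U=Z\cup X^{(i)}\\|Z'|=n}}\left(\frac{e_n(Z')}{e_n(Z)}\right)^{\epsilon_i}\frac{\br{\tau Z}{U}}{\br{Z'}{U}}\,\frac{W(Z,Z')}{\prod_{a\ne b}(\tau\xi_a-\xi_b)}\,f[Z';U].
\]
In particular, $\mathbf L_if$ is again symmetric in $Z$ and in $X^{(i)}$.
\end{lem}

\begin{proof}
Expand the product from the left. Its terms are indexed by sequences $\eta_1,\dots,\eta_n$ of distinct elements of $Z\cup X^{(i)}$ such that $\eta_a\ne\xi_b$ for $a<b$. After step $a$, the alphabet of color $i$ is
\[
U(a)=\big(X^{(i)}\cup\{\xi_1,\dots,\xi_a\}\big)\setminus\{\eta_1,\dots,\eta_a\}.
\]
Step $a$ has coefficient $(\eta_a/\xi_a)^{\epsilon_i}\prod_{x\in U(a)}(\tau\xi_a-x)/(\eta_a-x)$. Put $U=U(n)$ and $Z'=\{\eta_1,\dots,\eta_n\}$. Since $U(a)\sqcup\{\xi_b\}_{b>a}=U\sqcup\{\eta_b\}_{b>a}$, the product of these coefficients is
\[
\left(\frac{e_n(Z')}{e_n(Z)}\right)^{\epsilon_i}\frac{\br{\tau Z}{U}}{\br{Z'}{U}}\prod_{a<b}\frac{(\tau\xi_a-\eta_b)(\eta_a-\xi_b)}{(\tau\xi_a-\xi_b)(\eta_a-\eta_b)}.
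\]
It multiplies $\prod_{a<b}(\tau\eta_b-\eta_a)\,f[Z';U]$. The displayed expression vanishes if $\eta_a=\xi_b$ for some $a<b$, so we may sum over all orderings of $Z'$. Lemma~\ref{Sym} evaluates that sum.
\end{proof}

\begin{prop}\label{Normal}
On $\Lambda_\Nd$ we have $D=D^S_{p,n}$.
\end{prop}

\begin{proof}
Let $\mathbf T=T_{j_1}\cdots T_{j_n}$. For $a\neq b$, the operator $L_{j_a,i}$ commutes with $T_{j_b}$, and with $L_{j_b,i'}$ when $i\ne i'$. So we can regroup by colors:
\[
\cL_{j_1}\cdots\cL_{j_n}=\mathbf T\,(L_{j_1,p+1}\cdots L_{j_n,p+1})\,\mathbf T\cdots\mathbf T\,(L_{j_1,p-1}\cdots L_{j_n,p-1})\,\mathbf T.
\]
With $U_p=X^{(p)}\setminus Z$, we have $A_\bj(\tau)=\delta\,\br{\tau Z}{U_p}$. Move $\delta$ to the left using Lemma~\ref{Fuse}. Each of the $r$ factors $\mathbf T$ contributes $q^{\binom n2}$. Only $\delta/\prod_{a<b}(\xi_b-\xi_a)$ still depends on the ordering of $Z$, and by \eqref{Poincare} its sum over all orderings is $[n]!$. Thus \eqref{OrdOp} becomes
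\[
Df=q^{n|S|}(q^r\tau)^{\binom n2}\sum_{Z\sqcup U_p=X^{(p)}}\frac1{\br{Z}{U_p}}\,\mathbf T\,\mathbf L_{p+1}\,\mathbf T\cdots\mathbf T\,\mathbf L_{p-1}\,\mathbf T\big(\br{\tau Z}{U_p}f\big).
\]
Expand from the left, starting with $Z_p=Z$. The operator $\mathbf L_i$ is evaluated at $qZ_{i-1}$ and chooses a decomposition $Z_i\sqcup U_i$ of $qZ_{i-1}\cup X^{(i)}$. The last $\mathbf T$ produces $\br{tZ_{p-1}}{U_p}f[\tilde X^\bullet]$. The factor $q^{n|S|}$ cancels the powers of $q$ in $\prod_{i\in S}e_n(qZ_{i-1})^{-1}$. What remains is \eqref{MainOp}.
\end{proof}

Distinct chains give distinct substitutions in \eqref{MainOp}. Indeed, $Z_p=X^{(p)}\setminus\tilde X^{(p)}$, and the other $Z_i$ are then recovered one at a time from the $\tilde X^{(i)}$.

\subsection{Eigenfunction equation}

\begin{thm}\label{Main}
Let $r\ge1$, let $u$ be a permutation of $I$, let $\gamma$ be an $r$-core, and let $N\ge\ell(\gamma)$. The operators $D^{S_p}_{p,n}$, for $p\in I$ and $1\le n\le N_p$, preserve $\Lambda_\Nd$ and commute on it. For $\la\in\Y_{\gamma,N}$,
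\[
D^{S_p}_{p,n}\,P^u_\la[\XN;q,t]=e_n\Bigg[\sum_{\substack{1\le b\le N\\ u(b-\la_b-1)=p}}q^{\la_b}t^{N-b}\Bigg]P^u_\la[\XN;q,t].
\]
The equations with $n=1$ determine $P^u_\la[\XN;q,t]$ in $\Lambda_\Nd$ up to a scalar.
\end{thm}

\begin{proof}
By Proposition~\ref{Normal}, each operator has the form $D_\varphi$. By Theorem~\ref{Identify}, it is diagonal in the basis $\{P^u_\la[\XN]\}$ with the stated eigenvalues. The sum over $p$ of the eigenvalues for $n=1$ is $\sum_bq^{\la_b}t^{N-b}$, which determines $\la$.
\end{proof}

\begin{rem}
Every pair $(\Nd,o)$ occurs, by \ref{Cores}. So the theorem diagonalizes \eqref{MainOp} for every vector $\Nd$ and every subset $S\subset I\setminus\{p\}$. Operators with the eigenvalues of the dual operators of \cite{OSW} are obtained from Theorem~\ref{Identify} by taking $\varphi$ to be $e_n$ of the inverted variables of color $p$. We have not expanded those operators here, nor the higher Noumi--Sano operators considered in that paper.
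\end{rem}

\begin{ex}
Let $r=2$, $u=\id$, $N=3$, and $\la=\varnothing$, so that $P^u_\la=1$ and $\Nd=(2,1)$. Write $X^{(0)}=\{x_1,x_2\}$ and $X^{(1)}=\{y\}$. Take $p=0$ and $n=2$, for which $S_0=\varnothing$. There are three chains. All have $Z_0=X^{(0)}$, and $U_1$ is $\{y\}$, $\{qx_1\}$, or $\{qx_2\}$. Formula \eqref{MainOp} gives
\[
D^\varnothing_{0,2}\,1=qt\left(\frac{(tx_1-y)(tx_2-y)}{(qx_1-y)(qx_2-y)}+\frac{(t-q)x_1(tx_2-y)}{q(y-qx_1)(x_2-x_1)}+\frac{(t-q)x_2(tx_1-y)}{q(y-qx_2)(x_1-x_2)}\right).
\]
The poles in $y$ cancel, and the bracket tends to $t/q$ as $y\to\infty$. So $D^\varnothing_{0,2}1=t^2$. This is $e_2(t^2,1)$, corresponding to the rows $b=1,3$ of color $0$.
\end{ex}

\end{document}
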